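\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\squeezelist}{\setlength{\itemsep}{0pt}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\begin{document}

\title{Grid Edge-Unfolding Orthogonally Convex Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{grid edge-unfolding} of an orthogonal polyhedron flattens its
surface to one nonoverlapping piece, cutting only where the surface
meets coordinate planes through vertices. No refinement of this grid
is allowed, and neither are connections at single points. We show that
every orthogonally convex polyhedron has a grid edge-unfolding,
whatever its edge lengths. This was known for polyhedra built from
unit cubes; for other edge lengths the best result needed a
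$1\times2$ refinement. The algorithm applies to a wider class of
orthostacks, and runs in time linear in the number of grid faces. We
first present a simpler version, which unfolds every Manhattan tower
over a monotone base. The best earlier result for Manhattan towers
needed a $4\times5$ refinement.
\end{abstract}

\section{Introduction}
Two questions have guided work on unfolding orthogonal polyhedra:
(1)~Does every orthogonal polyhedron have a grid edge-unfolding?
(2)~Does every polycube have one, if all cube edges may be
cut~\cite{topp}? Here the \emph{grid} is drawn on the surface by the
coordinate planes through the vertices, and an \emph{unfolding} cuts
the surface and lays it flat as a \emph{net}, a single piece without
overlap. Some grid is needed, since the original edges do not always
suffice~\cite{bdd}. Both questions are open.

One line of progress relaxes the rules. Damian, Flatland and
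O'Rourke~\cite{dfo-vertex} unfold every orthogonal polyhedron of genus
zero along its grid, but let faces hang together at single vertices.
Such connections can be avoided by \emph{refining} the grid, that is,
by adding more cutting planes. The refinement needed was first
exponential~\cite{dfo-eps}, then quadratic~\cite{ddf}, then
linear~\cite{cy}, and the linear bound extends to genus
two~\cite{ddfo}. A $1\times2$ refinement suffices for
\emph{orthostacks}, which are stacks of extruded orthogonal
polygons~\cite{bdd}, and a $4\times5$ refinement suffices for
Manhattan towers~\cite{dfo-man}.

A second line keeps the rules and restricts the shape. Grid
edge-unfoldings are known for orthotubes~\cite{bdd}, for terrains over
a rectangle~\cite{o-terrain}, and for orthostacks with rectangular
faces~\cite{cst} or rectangular slabs~\cite{per}. Closest to our work,
Damian and Meijer~\cite{dm24} unfold every polycube whose layers are
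orthogonally convex, developing preliminary ideas from~\cite{dm04}.
Their layers have unit thickness, and they pose two problems: remove
the restriction on thickness, and remove the convexity. The first does
not reduce to the unit case, because dividing a long box into cubes
adds cutting planes.

Our main result is that every \emph{orthogonally convex polyhedron}
has a grid edge-unfolding, with no condition on its edge lengths. This
settles question~(1) for the orthogonal counterparts of convex
polyhedra. More generally, we unfold every genus-zero orthostack with
orthogonally convex slabs of arbitrary thickness, unless it contains
one particular configuration that we call a \emph{fork}. Because of
that exception, our answer to the first problem of~\cite{dm24} is not
complete. Toward the second, we unfold every Manhattan tower over a
monotone base. The slabs of these towers need not be convex, so this
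result is new for polycubes as well.

The method comes from~\cite{dfo-vertex}: slice the surface into bands,
unroll the bands horizontally, link neighboring bands by a
\emph{forward} and a \emph{return} path, and hang the other faces from
the bands. There the return path is forced by branching. A stack does
not branch, and a single pass is the natural way to unfold it. We make
the return trip anyway. It lets us cut every band into two arcs at
places that do not depend on its neighbors, and it gives us two
separate spaces in which to put the faces between two bands. To make
those spaces large enough we cross each by its tallest piece, an idea
that O'Rourke used for terrains~\cite{o-terrain}.

\section{Definitions}
\label{sec:defs}
Let $O$ be a solid orthogonal polyhedron whose surface is a connected
$2$-manifold. The coordinate planes through its vertices divide the
surface into rectangular \emph{gridfaces}, bounded by
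\emph{gridedges}. A \emph{grid edge-unfolding} keeps the gridfaces
joined along the gridedges of a spanning tree of their adjacency
graph, and opens each of these gridedges flat, so that the gridfaces
have disjoint interiors in the plane. As in~\cite{dfo-vertex}, the
boundary of the net may touch itself.

We take \emph{left} and \emph{right} to mean $-x$ and $+x$,
\emph{down} and \emph{up} to mean $-z$ and $+z$, and \emph{front} and
\emph{back} to mean $-y$ and $+y$. Let $y_0<\dots<y_m$ be the
$y$-coordinates of the vertices. Then $O$ is an \emph{orthostack} if,
for $1\le i\le m$, its part between $y_{i-1}$ and $y_i$ is the
extrusion of one simple polygon $P_i$ in the $xz$-plane. We call both
$P_i$ and its extrusion a \emph{slab}. The gridfaces around the slab
that are parallel to the $y$-axis form its \emph{band}, which has a
front \emph{rim} and a back rim.

The grid divides the $xz$-plane into \emph{rows} and \emph{columns},
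which meet in \emph{cells}. Columns are numbered from left to right,
and column $c$ spans $x_c^-\le x\le x_c^+$. Two intervals
\emph{overlap} if they share an interval of positive length. A slab is
\emph{monotone} if its cells in each column are consecutive, and
\emph{orthogonally convex} if the same also holds in each row. In each
column $c$ that it meets, a monotone slab occupies a $z$-interval
$[f(c),r(c)]$, from its \emph{floor} to its \emph{roof}. These columns
are consecutive, and the intervals of adjacent columns overlap. The
\emph{left end} of the slab is the left side of its first column, and
the \emph{right end} is the right side of its last column.

The polyhedron $O$ is \emph{orthogonally convex} if every coordinate
plane that meets $O$ and avoids its vertices meets it in a single
orthogonally convex simple polygon. It is a \emph{Manhattan tower} if
\[
O=\{(x,y,z): (x,y)\in D,\ 0\le z\le h(x,y)\}
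\]
for a simple orthogonal polygon $D$ and a positive, piecewise constant
function $h$. The base $D$ is \emph{monotone} if, after exchanging $x$
and $y$ if necessary, every line parallel to the $x$-axis meets it in
at most one interval.

\section{Beams vs.\ Overhangs}
\label{sec:overhangs}
Consider consecutive monotone slabs $P$ and $P'$, in either order,
with floors and roofs $f,r$ and $f',r'$. Their \emph{junction} is the
part of the surface in the plane between them. Its gridfaces are the
cells that belong to exactly one of the two slabs.

A column is \emph{shared} if the intervals of $P$ and $P'$ in it
overlap. There is a shared column, because the interior of $O$ is
connected. Suppose that the shared columns are consecutive, say
$a,\dots,b$. In a shared column the junction consists of an
\emph{upper beam} between the two roofs and a \emph{lower beam}
between the two floors. A beam has length zero if the two roofs, or
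the two floors, coincide.

The rest of the junction consists of \emph{overhangs}. The \emph{left
overhang} of $P$ is the part of $P$ in the columns left of $a$, if
there is such a part. It is connected through gridedges, and none of
its cells belongs to $P'$. Its \emph{mouth} is the common part of the
intervals of $P$ in columns $a-1$ and $a$. We call the overhang
\begin{itemize}
\squeezelist
\item \emph{facing}, if $P'$ has no left overhang and the mouth
overlaps $[f'(a),r'(a)]$;
\item \emph{high}, if the whole overhang lies in $z\ge r'(a)$;
\item \emph{low}, if the whole overhang lies in $z\le f'(a)$.
\end{itemize}
No overhang has two of these types. Right overhangs and their types
are defined in the same way, using column $b$. The slab that contains
an overhang is its \emph{owner}. A \emph{fork} occurs if both slabs
have a left overhang and the mouth of one overlaps the interval of the
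other slab in column $a$, or if the same happens on the right.

An orthostack is \emph{regular} if its slabs are monotone and, at
every junction, the shared columns are consecutive and each overhang
is facing, high or low. These are the only properties our algorithm
uses.

\begin{lemma}
\label{lem:regular}
The following polyhedra are regular orthostacks.
\begin{enumerate}
\squeezelist
\item[(a)] Manhattan towers over a monotone base. All their overhangs
are facing.
\item[(b)] Genus-zero orthostacks with orthogonally convex slabs and
no fork.
\item[(c)] Orthogonally convex polyhedra.
\end{enumerate}
\end{lemma}

\noindent The proof is independent of the unfolding, and we give it in
the Appendix (Sec.~\ref{sec:appendix}).

\section{Overview}
We present two algorithms. The first assumes that all overhangs are
facing, and the second handles every regular orthostack. They have the
same steps, and differ only in Step~2.
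\begin{enumerate}
\squeezelist
\item Each band is cut into an upper and a lower \emph{arc}, and each
arc is unrolled into a horizontal rectangle.
\item Each junction is divided into rigid pieces called
\emph{bridges}. An upper bridge reaches from one upper arc to the
next, and a lower bridge from one lower arc to the next.
\item Between two consecutive upper arcs, all upper bridges are hung
from the same arc, and the tallest is also attached to the other. The
lower arcs are treated likewise.
\item The forward path runs through the upper arcs from front to back.
It crosses the back face of $O$, and returns through the lower arcs.
\end{enumerate}
In the net, each arc and each family of bridges has a horizontal strip
of the plane to itself. So the only overlap to be ruled out is between
two bridges of the same family.

\section{Algorithm for Facing Overhangs}
\label{sec:facing}
Only Sec.~\ref{sec:facing.bridges} assumes that the overhangs are
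facing. The other two subsections apply to every regular orthostack.

\subsection{Unrolling the Bands}
\label{sec:arcs}
The \emph{upper arc} $U_i$ of the band of $P_i$ starts at the bottom
of the left end. It climbs the left end, follows the roofs and the
steps between them, and stops after the roof of the last column. The
\emph{lower arc} $L_i$ is the rest of the band: the right end, the
floors, and the steps between floors. A half-turn about the $y$-axis
exchanges upper with lower arcs, left with right, and high with low.
It therefore suffices to treat upper arcs.

An arc unrolls to a rectangle whose height is the thickness of the
slab, with one rim along each horizontal side. Let $s$ be arclength
along an upper arc, increasing in the direction just described. We use
$s$ as the horizontal coordinate of the rectangle, and write
$[s_c^-,s_c^+]$ for the interval taken by the roof of column $c$. We
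will use one simple fact:
\begin{equation}
\label{eq:length}
\text{between two points of a rim of the arc,}\quad
|\Delta s|\ge|\Delta x|\quad\text{and}\quad|\Delta s|\ge|\Delta z|.
\end{equation}

\subsection{Joining the Arcs into a Net}
\label{sec:joining}
Let $U$ and $U'$ be the upper arcs of consecutive slabs. A
\emph{bridge} between them is a set $Q$ of gridfaces of their
junction, connected through gridedges, together with two parallel
gridedges $e$ and $e'$, such that
\begin{enumerate}
\squeezelist
\item[(i)] $e$ joins a gridface of $Q$ to $U$, and $e'$ joins a
gridface of $Q$ to $U'$; and
\item[(ii)] $Q$ lies between the line through $e$ and the line through
$e'$.
\end{enumerate}
The \emph{height} of the bridge is the distance between these lines. A
gridedge common to $U$ and $U'$ counts as a bridge of height zero. A
bridge is always laid out as one rigid piece, joined along any
spanning tree of its gridfaces.

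If we attach $Q$ to the unrolled arc $U$ along $e$, then by (ii) it
lies on the far side of the rim line, within a distance equal to its
height. Its \emph{shadow} on $U$ is its projection onto the $s$-axis.
The shadow may extend past the ends of $U$. We say that $U$
\emph{hosts} a family of bridges if their shadows on $U$ have disjoint
interiors, and likewise for $U'$.

\begin{lemma}
\label{lem:gap}
Suppose that one of $U,U'$ hosts a nonempty family of bridges with no
gridface in common. Then the two arcs and the bridges unfold to one
piece without overlap, in which the bridges lie in a horizontal strip
and the two arcs lie along opposite sides of that strip, outside it.
\end{lemma}
\begin{proof}
Say that $U$ is the host. Unroll it below the line at level $0$, with
its rim at the junction on that line, and attach every bridge to it.
Let $H$ be the greatest height of a bridge. All bridges lie between
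levels $0$ and $H$, and no two overlap, because their shadows do not.

Choose a bridge of height $H$. Its edge $e'$ is horizontal and lies at
level $H$. Attach $U'$ along $e'$. The gridface on the other side of
$e'$ lies below level $H$: it belongs to the bridge if $H>0$, and to
$U$ if $H=0$. So the rectangle $U'$ lies above level $H$, with its rim
at the junction on that line.
\end{proof}

Notice that we have no control over the horizontal position of $U'$
relative to $U$. This is harmless, because nothing in the strip hangs
from $U'$.

\begin{lemma}
\label{lem:net}
Suppose that every junction can be partitioned into a nonempty family
of bridges between the upper arcs and a nonempty family of bridges
between the lower arcs, and that each family is hosted by one of its
two arcs. Then $O$ has a grid edge-unfolding.
\end{lemma}
\begin{proof}
Unroll $U_1$ with its front rim at the bottom. Apply
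Lemma~\ref{lem:gap} to each junction in turn, to place
$U_2,\dots,U_m$ one above another. Each has its front rim at the
bottom and its back rim at the top.

The back face of $O$ is a copy of $P_m$, and it lies between the lines
through the left and right ends of $P_m$. Attach it, in one piece, to
$U_m$ along a gridedge of the left end. It then occupies a horizontal
strip above $U_m$, with its right end on the top line of that strip.
Attach $L_m$ there, along a gridedge of the right end. The back rim of
$L_m$ is now at the bottom, and its front rim at the top. Apply
Lemma~\ref{lem:gap} to the lower arcs to place $L_{m-1},\dots,L_1$ one
above another.

Finally, attach the front face of $O$, a copy of $P_1$, to $U_1$ along
a gridedge of the left end. It lies entirely below $U_1$.

Every gridface has been placed once, and the gridedges left uncut form
a spanning tree. The two end faces, the $2m$ arcs, and the $2(m-1)$
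families of bridges lie in horizontal strips with disjoint interiors,
and there is no overlap within any strip.
\end{proof}

\subsection{Selecting the Bridges}
\label{sec:facing.bridges}
Suppose now that all overhangs are facing. By definition, a junction
then has at most one left overhang and at most one right overhang. The
upper family consists of the upper beams and the left overhang. The
lower family consists of the lower beams and the right overhang.

The upper beam in column $c$ is a bridge between the two roofs of that
column. On either arc its shadow is $[s_c^-,s_c^+]$. The next lemma
deals with the overhang.

\begin{lemma}
\label{lem:facing}
A facing left overhang $F$ is a bridge between the upper arcs. Its
shadow on the arc of its owner lies in $(-\infty,s_a^-]$.
\end{lemma}
\begin{proof}
Let $P$ be the owner, and let $e$ be any gridedge of the left end of
$P$. Since $P'$ has no left overhang, its left end is the interval
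$[f'(a),r'(a)]$ on the line $x=x_a^-$. The mouth overlaps this
interval; let $e'$ be a gridedge in both. The cell left of $e'$
belongs to $F$, and the cell right of $e'$ belongs to both slabs. So
$e'$ joins $F$ to the left end of $P'$. Both left ends belong to upper
arcs, and $F$ lies between their lines. Thus $F$ is a bridge.

Let the lower endpoint of $e$ have $z$-coordinate $z_0$ and arclength
$s_0$. When $F$ is attached along $e$, a point of $F$ at level $z$
projects to $s_0+(z-z_0)$. The highest level $z^*$ of $F$ is the roof
of some column $k<a$. The arc reaches that roof after $e$ and before
the roof of column $a$. By~\eqref{eq:length},
\[
s_0+(z^*-z_0)\le s_k^-\le s_a^-.
\]
\end{proof}

So the upper family is hosted by the owner of the left overhang, or by
either arc if there is no left overhang. By the half-turn symmetry,
the lower family is hosted by the owner of the right overhang. The two
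overhangs may have different owners, and this is why we need the
return path: they never have to share a strip.
Lemmas~\ref{lem:net} and~\ref{lem:regular}(a) now give our first
result.

\begin{theorem}
\label{thm:manhattan}
Every Manhattan tower over a monotone base has a grid edge-unfolding.
\end{theorem}

For a small example, take the slabs $P=[0,3]\times[0,1]$ and
$P'=[2,5]\times[0,4]$. The only shared column is $2\le x\le3$. The
upper family consists of the overhang $[0,2]\times[0,1]$, of height
$2$, and the beam $[2,3]\times[1,4]$, of height $3$. Both hang from
$P$, and the forward path crosses the beam. The lower family consists
of the overhang $[3,5]\times[0,4]$, of height $2$, and a beam of
height $0$. Both hang from $P'$, and the return path crosses the
overhang.

\section{Algorithm for Regular Orthostacks}
\label{sec:regular}
A high or low overhang does not touch the other band, so it is not a
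bridge by itself. We join it to the beam next to it. A family may then
contain overhangs on both sides, with different owners, and one of
them must hang from the arc of the slab that does not own it. This is
possible because the arcs were cut at the left and right ends: such an
overhang projects outward, past all the other bridges of its family.

\subsection{Extending the Beams}
\label{sec:extend}
Suppose that $P$ has a high left overhang. Its mouth has positive
length and lies in $z\ge r'(a)$, so $r(a)>r'(a)$. The mouth therefore
runs along the side of the upper beam of column $a$, and joins the
overhang to that beam within one face of $O$. The inequality also
shows that $P'$ cannot have a high left overhang at the same time.

For each shared column $c$, let $Q_c$ be the upper beam of column $c$,
together with the high left overhang if $c=a$ and there is one, and
the high right overhang if $c=b$ and there is one.

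\begin{lemma}
\label{lem:extended}
Each $Q_c$ is a bridge between the upper arcs.
\end{lemma}
\begin{proof}
This is clear if $Q_c$ is just a beam. Otherwise, name the slabs so
that $r(c)>r'(c)$. Every overhang in $Q_c$ is then owned by $P$, and
lies in $z\ge r'(c)$. As we have seen, $Q_c$ is connected through
gridedges. Let $e'$ be the roof of $P'$ in column $c$. Let $e$ be a
highest roof of $P$ among the columns that $Q_c$ meets. Both edges
join $Q_c$ to upper arcs, and $Q_c$ lies between their levels.
\end{proof}

The upper family consists of $Q_a,\dots,Q_b$ and the facing left
overhang, if there is one. Symmetrically, the lower family consists of
the lower beams, extended by the low overhangs, and the facing right
overhang, if there is one. In a regular orthostack every overhang has
exactly one type, so the two families partition the junction.

\subsection{Choosing the Host}
\label{sec:host}
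The following bounds hold on both arcs, whichever slab owns the
overhangs.

\begin{lemma}
\label{lem:shadow}
Attach $Q_c$ to either of the two upper arcs.
\begin{enumerate}
\squeezelist
\item[(a)] If $Q_c$ contains no left overhang, its shadow lies in
$[s_c^-,\infty)$.
\item[(b)] If $Q_c$ contains no right overhang, its shadow lies in
$(-\infty,s_c^+]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bridge is attached along the roof of some column $k$ that it
meets. A point of $Q_c$ with first coordinate $x$ then projects to
\[
s_k^-+(x-x_k^-)=s_k^++(x-x_k^+).
\]
In case (a) we have $k\ge c$ and $x\ge x_c^-$. By~\eqref{eq:length},
$s_k^--s_c^-\ge x_k^--x_c^-$, so the projection is at least
$s_k^--(x_k^--x_c^-)\ge s_c^-$. In case (b) we have $k\le c$ and
$x\le x_c^+$. Now $s_c^+-s_k^+\ge x_c^+-x_k^+$, so the projection is
at most $s_k^++(x_c^+-x_k^+)\le s_c^+$.
\end{proof}

\begin{lemma}
\label{lem:host}
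One of the two upper arcs hosts the upper family.
\end{lemma}
\begin{proof}
If there is a facing left overhang $F$, choose the arc of its owner.
Otherwise choose either arc.

Let $a\le c<d\le b$. Then $Q_c$ contains no right overhang, and $Q_d$
contains no left overhang. By Lemma~\ref{lem:shadow}, the shadow of
$Q_c$ ends by $s_c^+$, and that of $Q_d$ starts no earlier than
$s_d^-\ge s_c^+$.

If $F$ exists, it is the only left overhang at this junction. So no
$Q_c$ contains a left overhang, and all their shadows lie in
$[s_a^-,\infty)$. By Lemma~\ref{lem:facing}, the shadow of $F$ lies in
$(-\infty,s_a^-]$.
\end{proof}

The half-turn preserves regularity, so one of the two lower arcs hosts
the lower family. Both families are nonempty, since there is a shared
column. Lemma~\ref{lem:net} applies, and we have proved:

\begin{theorem}
\label{thm:regular}
Every regular orthostack has a grid edge-unfolding.
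\end{theorem}

Parts (c) and (b) of Lemma~\ref{lem:regular} give the results
announced in the Introduction.

\begin{corollary}
\label{cor:convex}
Every orthogonally convex polyhedron has a grid edge-unfolding.
\end{corollary}

\begin{corollary}
\label{cor:stack}
Every genus-zero orthostack with orthogonally convex slabs and no fork
has a grid edge-unfolding, whatever the thicknesses of its slabs.
\end{corollary}

Two rectangular slabs that overlap in one column overlap in every
column they both meet, so they cannot form a fork. Thus
Corollary~\ref{cor:stack} contains the result of~\cite{per}, just as
Theorem~\ref{thm:manhattan} contains that of~\cite{o-terrain}. If $O$
is a polycube, all our cuts follow cube edges, so the net is an
edge-unfolding in the sense of question~(2).

\subsection{Algorithm Complexity}
Suppose that the gridded surface is given, and has $N$ gridfaces. One
walk around each band finds its floors, roofs and arcs. At a junction,
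a scan of the columns of the two slabs finds the shared columns, the
types of the overhangs, and the heights of the bridges. Each band is
scanned for at most two junctions, and each gridface is laid out once.
The running time is therefore $O(N)$. For an orthogonally convex
polyhedron with $n$ vertices we have $N=O(n^2)$, because each of the
$O(n^2)$ axis-parallel tubes of the grid is crossed by at most two
gridfaces.

\section{Further Work}
Forks are all that separate Corollary~\ref{cor:stack} from the first
problem of Damian and Meijer. At a fork, the natural bridge through an
overhang may run from the upper arc of one slab to the lower arc of
the next. One could move the places where the second band is cut, but
that changes the families at its other junction, and we do not know
how to make these choices consistent along the whole stack.

For Manhattan towers over an arbitrary base, the bands form a tree, as
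they do in~\cite{dfo-vertex}. A tour of that tree may enter a band
from a sibling, without crossing the tallest beam between the band and
its parent. Some other way to make room for those beams would be
needed. Arbitrary orthostacks, and questions (1) and (2) in general,
remain open.

\section{Appendix: Proof of Lemma~\ref{lem:regular} (Regularity)}
\label{sec:appendix}
We keep the notation of Sec.~\ref{sec:overhangs}, and state everything
for left overhangs; right overhangs are symmetric. The main point is
that an orthogonally convex overhang cannot curl back past the other
slab.

\begin{lemma}
\label{lem:highlow}
Suppose that the shared columns are consecutive, that $P$ is
orthogonally convex, and that $P$ has a left overhang whose mouth does
not overlap $[f'(a),r'(a)]$. Then the overhang is high or low.
\end{lemma}
\begin{proof}
The mouth lies in $z\ge r'(a)$ or in $z\le f'(a)$. By symmetry, assume
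the first, and put $t=r'(a)$. The mouth has positive length, so
$r(a)>t$. Column $a$ is shared, so $f(a)<t$. The bottom of the mouth
is $\max\{f(a-1),f(a)\}\ge t$, and hence $f(a-1)\ge t$.

Suppose that the overhang is not high. Let $c<a$ be the last column
with $f(c)<t$. Then $c<a-1$ and $f(c+1)\ge t$. The intervals of $P$ in
columns $c$ and $c+1$ overlap, so $r(c)>t$. Now consider the row just
below level $t$. It contains cells of $P$ in columns $c$ and $a$, but
not in column $a-1$, which lies between them. This contradicts the
orthogonal convexity of $P$.
\end{proof}

We now take the three parts of Lemma~\ref{lem:regular} in turn.

\medskip
\noindent{\bf Part (a).} The base is monotone, so each layer of the
tower stands on one interval of columns. It is therefore a single
monotone slab, with all floors at $z=0$. Every column met by two
consecutive slabs is shared. So the shared columns are consecutive,
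and at most one of the two slabs has a left overhang. Its mouth and
the interval of the other slab in column $a$ both start at $z=0$ and
have positive length. Thus they overlap, and the overhang is facing.

\medskip
\noindent{\bf Part (b).} Suppose that $c<c'<c''$, where columns $c$
and $c''$ are shared at the junction $y=y_i$ and column $c'$ is not.
Let $\Sigma$ be the set of interior points of $O$ that lie in this
plane and have $x\le x_{c'}^-$. The plane contains no interior point
of $O$ with $x_{c'}^-\le x\le x_{c'}^+$. Hence $\Sigma$ is a surface
without boundary, and is closed in the interior of $O$.

Form a loop in the interior of $O$ that runs through the slab $P$ from
column $c$ to column $c''$, crosses the plane there, returns through
$P'$, and crosses back in column $c$. This loop crosses $\Sigma$
exactly once, so it cannot be contracted. But by Alexander's theorem a
polyhedral sphere in $\mathbb{R}^3$ bounds a ball, so the interior of
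$O$ is simply connected. This contradiction shows that the shared
columns are consecutive.

Now let $P$ have a left overhang. If its mouth overlaps
$[f'(a),r'(a)]$, then $P'$ has no left overhang, because there is no
fork. So the overhang is facing. Otherwise it is high or low, by
Lemma~\ref{lem:highlow}.

\medskip
\noindent{\bf Part (c).} The sections perpendicular to the $y$-axis
show that $O$ is an orthostack with orthogonally convex slabs. Suppose
that two consecutive slabs both meet column $c$, and consider the
section of $O$ by a plane $x=\text{const}$ inside that column. It
contains one rectangle from each of the two slabs. If their
$z$-intervals did not overlap, the plane of the junction would
disconnect the interior of the section, which is a simple polygon. So
every column met by both slabs is shared.

It follows that the shared columns are consecutive, and that at most
one of the two slabs has a left overhang. If its mouth overlaps the
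interval of the other slab in column $a$, the overhang is facing.
Otherwise it is high or low, by Lemma~\ref{lem:highlow}.
\hfill$\Box$

\end{document}
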